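# Prescribing scalar curvature on spheres without index counting: golden-ratio pinching and sign-changing curvatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge5$, and let $f$ be a positive Morse function on $S^n$ whose Laplacian is nonzero at every critical point and negative at two or more of them. We prove that $f$ is the scalar curvature of a conformal metric if $\max f/\min f\le\big(\frac{3+\sqrt5}2\big)^{1/(n-2)}$. The previous constant, due to Malchiodi and Mayer, was $(3/2)^{1/(n-2)}$. We also prove two existence theorems for sign-changing $f$, neither of which needs an index-counting condition. Finally, we show that H. Zhang's criterion for sign-changing $f$ holds without its size hypotheses when $n=3$, and is false as stated for every $n\ge4$.

## 1. Introduction

Put $\kappa=\frac{n-2}2$, $p=\frac{2n}{n-2}$, $q=p-1$ and $L=1-\frac4{n(n-2)}\Delta$. Integrals over $S^n$ use the round probability measure. A smooth function $f$ is the scalar curvature of a conformal metric exactly when
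$$Lu=fu^q,\qquad u>0\tag{1}$$
has a solution. We assume throughout:

**(ND)** $M=\max f>0$, and the set $\mathcal K$ of critical points of $f$ in $\{f>0\}$ is finite. Each of these points is nondegenerate and has $\Delta f\ne0$.

Let $\mathcal C=\{x\in\mathcal K:\Delta f(x)<0\}$, and fix a global maximum point $x_0\in\mathcal C$. Let $E_x$ be the positive eigenspace of $\nabla^2f(x)$, and put $k(x)=\dim E_x$. Let $m_k$ and $m_k^+$ count the points with $k(x)=k$ in $\mathcal C$ and in $\mathcal K\setminus\mathcal C$ respectively.

The *index condition* is $\sum(-1)^km_k\neq1$. It implies the *Morse condition*, which says that
$$m_0=1+\ell_0,\qquad m_k=\ell_{k-1}+\ell_k\quad(1\le k\le n),\qquad \ell_n=0\tag{2}$$
has no solution in nonnegative integers.

### Known results

Zhang [Z, Theorem 1.3] states that (1) is solvable for a Morse function with $\Delta f\neq0$ at its critical points, provided the Morse condition holds and
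$$\int f>0,\qquad \max|f|<2^{2/n}\int f,\qquad f\ge0\ \text{ if }n=3.\tag{3}$$

For positive $f$ and $n\ge5$, the best explicit pinching results I know are the following.

| Source | Condition on critical points | Bound on $(\max f/\min f)^{n-2}$ |
|---|---|---|
| Chen–Xu [CX] | index condition | $<4$ |
| Malchiodi–Mayer [MM3, Theorem 1(i)] | index condition | $\le2$ |
| Malchiodi–Mayer [MM3, Theorem 1(ii)] | $\#\mathcal C\ge2$ | $\le3/2$ |

Malchiodi and Mayer report that they could not verify a continuity step in [CX]. We do not use [CX].

The index condition implies $\#\mathcal C\ge2$. By [MM3], neither $\#\mathcal C\ge2$ nor $n\ge5$ can be dropped from the last row, however strong the pinching.

Other topological and min-max criteria for positive $f$ appear in [AB, B2, Bi1, MM3]. The later papers [ABE] and [Ma2] treat multiplicity for nearly constant $f$ and comparisons between nearby functions.

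### New results

For $x\in\mathcal C$ put
$$\theta(x)=\big(f(x)^{-\kappa}+M^{-\kappa}\big)^{-1/\kappa}.$$
Then $\theta(x)<f(x)$ and $\theta(x)\le2^{-2/(n-2)}M$. Call a continuous function on $S^n$ *monotone* if it is nondecreasing along every meridian from some fixed point to its antipode.

**Theorem A.** *Let $n\ge5$, assume (ND), and let $x\in\mathcal C\setminus\{x_0\}$. Suppose there are a monotone function $g$ and constants $\alpha>0$, $\beta\ge0$ such that*
$$\alpha g-\beta\le f\le g,\qquad \alpha f(x)-\beta>\theta(x).$$
*Then (1) has a solution.*

Both $f$ and $g$ may change sign. A constant $g$ gives the following.

**Corollary B.** *Let $n\ge5$, and let $f>0$ satisfy (ND) and $\#\mathcal C\ge2$. Then (1) has a solution if*
$$\Big(\frac{\max f}{\min f}\Big)^{n-2}\le\Big(\frac{1+\sqrt5}2\Big)^2=2.618\ldots$$

On the sphere, this strictly improves both parts of [MM3, Theorem 1].

The second theorem replaces pinching by a condition on conformal averages, which were used in this problem by Chang and Yang [CY]. For $z$ in the open unit ball of $\mathbb R^{n+1}$, set
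$$\delta_z(y)=\Big(\frac{1-|z|^2}{|y-z|^2}\Big)^\kappa,\qquad \Gamma(z)=\int f\delta_z^p .$$
The function $\Gamma$ extends continuously to the closed ball, with boundary values $f$. Let $\Omega_t=\{|z|\le1:\Gamma(z)>t\}$. Let $D_x\subset S^n$ be the image under $\exp_x$ of a small closed ball about $0$ in $E_x$. All homology has coefficients in $\mathbb F_2$.

**Theorem C.** *Let $n\ge5$ and assume (ND). If $[D_x]=0$ in $H_{k(x)}(\Omega_{\theta(x)},\Omega_{f(x)})$ for some $x\in\mathcal C$, then (1) has a solution.*

**Corollary D.** *Let $n\ge5$ and assume (ND). Then (1) has a solution in each of the following cases.*

*(a) There is a local maximum point $x\ne x_0$ with $f(x)>0$, and the mean of $f$ over every geodesic ball centred at $x$ or $x_0$ exceeds $\theta(x)$. It suffices that these means exceed $2^{-2/(n-2)}\max f$.*

*(b) $f>0$, $(\max f/\min f)^{n-2}\le4$, and either $m_0\ge2$ or $m_k>m^+_{k-1}$ for some $k\ge1$. Since $m_0^+=0$, this includes the case $m_1\ge1$.*

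Part (a) needs no pointwise bound on the negative part of $f$, and no information on the signs of $\Delta f$ at other critical points. The next result shows that its ball averages cannot be replaced by the single average in (3).

**Theorem E.** *(a) If $n=3$, then (ND) and the Morse condition imply that (1) has a solution.*

*(b) Let $n\ge4$ and $\eta>0$. There is a Morse function $f$, with $\Delta f\ne0$ at all critical points, that satisfies the index condition and $\max|f|<(1+\eta)\int f$, and for which (1) has no solution.*

Part (b) disproves Theorem 1.3 and Corollary 1.4 of [Z] for $n\ge4$. Part (a) is a by-product in the line of Bahri–Coron [BC2]; see [CL] for earlier estimates with sign-changing $f$.

I do not claim that the constant in Corollary B is optimal. Between $2.618\ldots$ and $4$, Corollary D(b) covers functions that fail the index condition, but it does not recover every case stated in [CX].

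### The method

The operation $(u^p+v^p)^{1/p}$ is commutative, and the energy is subadditive for it. Chains in sublevel sets therefore have a product and a divided square.

If (1) has no solution, each subset of $\mathcal C$ contributes one local homology class, and disjoint subsets multiply. No class corresponds to two bubbles at the same point. Divided squares then force every one-bubble class to survive over an energy interval of length $M^{-\kappa}$. The hypotheses of Theorems A and C make some such class die sooner.

## 2. Bubbles and blow-up

Give $\mathcal H=H^1(S^n)$ the inner product $\langle u,v\rangle=\int uLv$. The sharp Sobolev inequality reads $\|u\|_p\le\|u\|$. We have $L\delta_z=\delta_z^q$ and $\|\delta_z\|=\|\delta_z\|_p=1$.

Write $\delta_{\xi,\lambda}=\delta_z$ for $z=\frac{\lambda-1}{\lambda+1}\xi$ with $\xi\in S^n$. Put $\delta_i=\delta_{\xi_i,\lambda_i}$ and $\varepsilon_{il}=\langle\delta_i,\delta_l\rangle$. We use the following standard facts [B1, BC1], which do not involve $f$.

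**(F1)** For $\lambda_i,\lambda_l\ge2$,
$$\varepsilon_{il}\asymp\big(\lambda_i/\lambda_l+\lambda_l/\lambda_i+\lambda_i\lambda_l\,d(\xi_i,\xi_l)^2\big)^{-\kappa},$$
and $\int\delta_i^{p-s}\delta_l^s=O(\varepsilon_{il}^s)$ for $0<s<p/2$. As $\lambda_i,\lambda_l\to\infty$ and $\varepsilon_{il}\to0$,
$$|\lambda_i\partial_{\lambda_i}\varepsilon_{il}|\le(\kappa+o(1))\varepsilon_{il},\qquad -\lambda_i\partial_{\lambda_i}\varepsilon_{il}=(\kappa+o(1))\varepsilon_{il}\ \text{ if }\lambda_i\ge\lambda_l .$$

**(F2)** Consider sums of a fixed number of bubbles, with coefficients in a compact subset of $(0,\infty)$, large $\lambda_i$ and small $\varepsilon_{il}$. Every $u$ close to such a sum has a unique nearby representation $u=\sum\alpha_i\delta_i+v$ in which $v$ is orthogonal to each $\delta_i$ and to its first parameter derivatives. The representation is continuous in $u$. Every such $v$ satisfies
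$$\|v\|^2-q\sum_i\int\delta_i^{q-1}v^2\ge c\|v\|^2 .$$

**Lemma 1.** *Suppose $f_j\to f$ uniformly, $0\le\tau_j\to0$, $u_j\rightharpoonup0$ in $\mathcal H$, and $Lu_j-f_j(u_j)_+^{q-\tau_j}\to0$ in $H^{-1}$. Along a subsequence, $u_j=\sum_i\alpha_i\delta_i+o(1)$ in $\mathcal H$, where the sum is finite and*
$$\lambda_i\to\infty,\quad\varepsilon_{il}\to0,\quad\xi_i\to y_i,\quad f(y_i)>0,\quad\lambda_i^{\tau_j}=O(1),\quad\alpha_i^{q-1}f(y_i)\lambda_i^{-\kappa\tau_j}\to1 .$$

*Proof.* By the profile decomposition [G], a subsequence is a sum of asymptotically orthogonal concentrating profiles and a remainder that is small in $L^p$.

A nonzero profile $W$ concentrating at $y$ solves $-\frac4{n(n-2)}\Delta W=\mu f(y)W_+^q$ on $\mathbb R^n$, where $\mu=\lim\lambda^{-\kappa\tau_j}\in[0,1]$. Hence $\mu f(y)>0$ and $W>0$. By [CGS], $W$ is a multiple of a bubble, and its squared norm is at least $M^{-\kappa}$.

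So there are finitely many profiles, and the remainder $r_j$ tends to $0$ in $L^p$. Testing the equation with $r_j$ gives $\|r_j\|^2=\langle u_j,r_j\rangle+o(1)\to0$. ∎

For a fixed positive $f$ and $n\ge5$, the next lemma is due to Malchiodi and Mayer [MM1]. We need it for varying, sign-changing functions, so we prove it by Bahri's method [B1, B2].

**Lemma 2.** *Let $n=3$ or $n\ge5$, and assume (ND). Suppose $f_j\to f$ in $C^3$, $0\le\tau_j\to0$, and $u_j>0$ solve $Lu_j=f_ju_j^{q-\tau_j}$ with $u_j\rightharpoonup0$. Along a subsequence, $\tau_j>0$ and*
$$\|u_j\|^2\to\sum_{x\in J}f(x)^{-\kappa}$$
*for a nonempty set $J\subset\mathcal C$. If $n=3$, then $\#J=1$.*

*Proof.* The Sobolev inequality bounds $\|u_j\|$ from below, so at least one bubble occurs. Drop the index $j$, and write $u=U+v$ with $U=\sum\alpha_i\delta_i$ as in (F2). We may assume that the $\alpha_i$ converge. Set $G(s)=s_+^{q-\tau}$, $p'=p/q$ and
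$$\mathcal E=\sum_{i\ne l}\varepsilon_{il},\qquad R=\tau+\mathcal E+\sum\lambda_i^{-2},\qquad S=\sum\frac{|\nabla f(\xi_i)|}{\lambda_i},$$
$$\omega=\tau+S+\sum\lambda_i^{-2}+\mathcal E^{q/p}.$$
Since $q/p>1/2$, we have $\omega^2=O(S^2)+o(R)$. The functions $\delta_i^{\pm\tau}$ are uniformly bounded.

Let $\psi$ be $\lambda_i\partial_{\lambda_i}\delta_i$ or a component of $\lambda_i^{-1}\partial_{\xi_i}\delta_i$. Then $|\psi|\le C\delta_i$, $L\psi=q\delta_i^{q-1}\psi$ and $\langle\delta_i,\psi\rangle=0$.

*Step 1: the remainder.* Put $b_{il}=\max(\delta_i,\delta_l)^{q-1}\min(\delta_i,\delta_l)$. Since $b_{il}^{p'}\le\delta_i^q\delta_l+\delta_l^q\delta_i$, we have $\|b_{il}\|_{p'}\le C\mathcal E^{q/p}$. Pointwise,
$$\Big|G(U)-\sum_lG(\alpha_l\delta_l)\Big|+|G'(U)-G'(\alpha_i\delta_i)|\,\delta_i\le C\sum_{k\neq l}b_{kl},$$
$$|f\delta_i^{-\tau}-f(\xi_i)\lambda_i^{-\kappa\tau}|\le C\big(|f-f(\xi_i)|+\tau\log(\lambda_i^\kappa/\delta_i)\big).$$
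Taylor expansion of $f$ therefore gives constants $\beta_l,\beta'$ with
$$\Big\|fG(U)-\sum\beta_lL\delta_l\Big\|_{p'}+\|fG'(U)\psi-\beta'L\psi\|_{p'}\le C\omega.\tag{4}$$
Also $fG'(U)-q\sum\delta_l^{q-1}\to0$ in $L^{n/2}$. Testing the equation with $v$ and using (F2) gives $\|v\|\le C\omega$.

*Step 2: the parameter equations.* We have
$$|G(U+v)-G(U)-G'(U)v|\,|\psi|\le C(U^{q-1}v^2+|v|^p).$$
Testing with $\psi$ and using (4) thus gives
$$\sum_{l\ne i}\alpha_l\langle\delta_l,\psi\rangle=\int fG(U)\psi+O(\omega^2).$$
Fix $1<s<\min(2,p/2)$. Considering separately the region where each bubble is the largest, we find
$$\Big|G(U)-\sum_lG(\alpha_l\delta_l)-G'(\alpha_i\delta_i)\sum_{l\ne i}\alpha_l\delta_l\Big|\,\delta_i\le C\sum_{k\ne l}\delta_k^{p-s}\delta_l^s .$$
By (F1), the right side has integral $o(\mathcal E)$.

For $l\neq i$, both $\int fG(\alpha_l\delta_l)\psi$ and $\int fG'(\alpha_i\delta_i)\alpha_l\delta_l\psi$ equal $\alpha_l\langle\delta_l,\psi\rangle+o(\varepsilon_{il})$. For the first integral, the factor $f\alpha_l^{q-1-\tau}\delta_l^{-\tau}$ is bounded, and it tends to $1$ on $B(\xi_l,T/\lambda_l)$ for each fixed $T$. The measure $\delta_l^q\delta_i/\varepsilon_{il}$ has uniformly small mass outside this ball when $T$ is large. Indeed, a conformal map sending $\delta_l$ to $1$ turns it into a density bounded by $C|y-z|^{2-n}$, and turns the complement of the ball into a small cap. For the second integral, exchange $i$ and $l$.

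We conclude that
$$\int fG(\alpha_i\delta_i)\psi+\sum_{l\ne i}\alpha_l\langle\delta_l,\psi\rangle=O(S^2)+o(R).\tag{5}$$
For $\psi=\lambda_i^{-1}\partial_{\xi_i}\delta_i$, the first term is $c_i\nabla f(\xi_i)/\lambda_i+O(\lambda_i^{-2})$ with $c_i\asymp1$. Since $S^2\le CR$, it follows that
$$S\le CR.\tag{6}$$
In particular $S^2=o(R)$.

Now take $\psi=\lambda_i\partial_{\lambda_i}\delta_i$, and expand $f$ and $(\delta_i/\lambda_i^\kappa)^{-\tau}$. The linear Taylor term of $f$ drops out by symmetry. Rescaling gives
$$\int\delta_i^q\psi=0,\qquad\int\delta_i^q\psi\log\delta_i\to\frac\kappa p,\qquad\lambda_i^2\int d(\xi_i,\cdot)^2\delta_i^q\psi\to-c<0 .$$
Multiplying (5) by $-\alpha_i$, we obtain positive constants $A_i,B_i$ with
$$A_i\tau+B_i\frac{\Delta f(y_i)}{\lambda_i^2}-\sum_{l\ne i}\alpha_i\alpha_l\lambda_i\partial_{\lambda_i}\varepsilon_{il}=o(R).\tag{7}$$

*Step 3: conclusion.* Order the bubbles so that $\lambda_1\le\lambda_2\le\cdots$. Multiply (7) by $2^i$ and sum. By (F1), $\tau+\mathcal E\le C\lambda_1^{-2}+o(R)$. Hence $R\asymp\lambda_1^{-2}$.

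Pass to a subsequence, and call $i$ *slow* if $\lambda_i/\lambda_1$ is bounded and *fast* if this ratio tends to infinity.

For slow $i$, (6) shows that $y_i\in\mathcal K$, and that $\xi_i$ is within $C/\lambda_1$ of the unique critical point of $f_j$ near $y_i$. Since $\varepsilon_{il}\to0$, distinct slow indices have distinct limit points. Their interaction is therefore of order $\lambda_1^{2-n}$. For $n\ge5$ this is $o(R)$. For $n=3$ it contradicts $R\asymp\lambda_1^{-2}$, so there is only one slow index.

Suppose there are fast indices. Summing (7) with weights $2^i$ over them shows that $\tau$, and every $\varepsilon_{il}$ involving a fast index, is $o(R)$. Then (7) for $i=1$ gives $\Delta f(y_1)=0$, contrary to (ND).

So all indices are slow, and (7) becomes $A_i\tau\lambda_i^2+B_i\Delta f(y_i)\to0$. Thus $\Delta f(y_i)<0$ and $\tau\asymp\lambda_i^{-2}$. Hence $\lambda_i^\tau\to1$ and $\alpha_i^2\to f(y_i)^{-\kappa}$. ∎

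## 3. A product on sublevel sets

Define
$$I(u)=\frac n2\|u\|^2-\kappa\int fu_+^p,\qquad X_c=\{I<c\},$$
$$Q_f(u)=\|u\|^{-p}\int fu_+^p,\qquad Y^f_t=\{u\ne0:Q_f(u)>t\}.$$
The nonzero critical points of $I$ are the solutions of (1), and $I(u)=\|u\|^2$ at such a point. For $u\ne0$, the supremum $\sup_{s\ge0}I(su)$ equals $Q_f(u)^{-\kappa}$ if $Q_f(u)>0$, and is infinite otherwise. Also $\sup Q_f=M$. Put $a_*=M^{-\kappa}$.

Let
$$u\oplus v=(u_+^p+v_+^p)^{1/p}.$$
An interpolation of this form is used in [Z, Proposition 5.1]. The operation is commutative and associative.

For $w=u\oplus v$ we have $\nabla w=(u_+/w)^q\nabla u_++(v_+/w)^q\nabla v_+$ on $\{w>0\}$. All three gradients vanish almost everywhere on $\{w=0\}$. Dominated convergence shows that $\oplus$ is continuous on $\mathcal H\times\mathcal H$.

Since $2q\ge p\ge2$, we have $|\nabla w|^2\le|\nabla u|^2+|\nabla v|^2$ and $w^2\le u^2+v^2$. The term $\int fw^p$ is additive. Whatever the sign of $f$, therefore,
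$$I(u\oplus v)\le I(u)+I(v).\tag{8}$$

**Lemma 3.** *The set $X_0$ is acyclic. For $c>0$ there are isomorphisms*
$$\tilde H_{j+1}(X_c)\cong\tilde H_j(Y^f_{c^{-1/\kappa}}),$$
*natural in $c$, with the convention $\tilde H_{-1}(\emptyset)=\mathbb F_2$. If $c'>c+a_*$, the map $\tilde H_*(X_c)\to\tilde H_*(X_{c'})$ is zero.*

*Proof.* Choose $u_*\ge0$ with $Q_f(u_*)$ close to $M$. Deform $u$ linearly to $u_+$, and then follow $((1-s)u_+)\oplus(su_*)$ for $0\le s\le1$. By (8), this contracts $Y_0^f$ within itself. It also contracts $Y^f_{c^{-1/\kappa}}$ within $Y^f_{(c')^{-1/\kappa}}$.

Every compact subset of $Y_0^f$ is carried into $X_0$ by a large scalar. Hence any set between $X_0$ and $Y_0^f$ that is invariant under scalars $\ge1$ is acyclic. This applies to $X_0$.

Put $Y=Y^f_{c^{-1/\kappa}}$ and $N(u)=\|u\|^{-2}\int fu_+^p$, with $N(0)=0$. The open sets
$$(X_c\cap\{N<1\})\cup Y,\qquad(X_c\cap\{N>1\})\cup Y$$
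cover $X_c$ and intersect in $Y$. The first is star-shaped about $0$, and the second is acyclic by the preceding paragraph. Mayer–Vietoris gives the isomorphisms. The contraction above then gives the last assertion. ∎

We use normalized singular chains. For a chain $Z$ in $\mathcal H$, let $|Z|$ be the maximum of $I$ on its support, with $|0|=-\infty$. Define $ZZ'=\oplus_*(Z\times Z')$, where $\times$ is the Eilenberg–Zilber shuffle product. This product is associative and commutative, obeys the Leibniz rule, and satisfies $|ZZ'|\le|Z|+|Z'|$.

The next lemma is Cartan's divided square [Ca] in this setting.

**Lemma 4.** *If $Z$ has degree $d\ge2$, there is a chain $\gamma$ with $\partial\gamma=Z\,\partial Z$ and $|\gamma|\le2|Z|$.*

*Proof.* Let $T$ exchange the factors of $\mathcal H\times\mathcal H$. It permutes the nondegenerate simplices, and those it fixes are the pairs $(\sigma,\sigma)$ with $\sigma$ nondegenerate. An invariant chain containing no fixed simplex has the form $(1+T)B$, where $B$ consists of half of its simplices.

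The chain $Z\times Z$ is invariant, and its simplices have degenerate components. So $Z\times Z=(1+T)B$.

The chain $B'=\partial B+Z\times\partial Z$ satisfies $(1+T)B'=0$. Its simplices have dimension $2d-1>d$, and their first components factor simplicially through $d$-simplices. These components are degenerate, so $B'$ also lies in the image of $1+T$.

Since $\oplus_*(1+T)=0$, we may take $\gamma=\oplus_*B$. ∎

## 4. Sublevel sets when there is no solution

In this section $n=3$ or $n\ge5$. For $y\in\mathcal K$ put $a_y=f(y)^{-\kappa}$. Call $f$ *admissible* if it satisfies (ND) and the following two conditions:

- the numbers $a_y$, $y\in\mathcal K$, are linearly independent over $\mathbb Q$;
- for some $\Lambda>2\sum_{x\in\mathcal C}a_x$, equation (1) has no solution with $\|u\|^2\le\Lambda$.

Choose cutoff functions $\chi_y$, $y\in\mathcal K$, with disjoint supports in $\{f>0\}$ and with $\chi_y=1$ near $y$.

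**Lemma 5.** *If $f$ satisfies (ND) and (1) has no solution, then $f+\sum s_y\chi_y$ is admissible for a dense set of small vectors $(s_y)$.*

*Proof.* Small perturbations of this form preserve $\mathcal K$ and the Hessians there. Rational independence holds on a dense set.

Fix $\Lambda=3\sum_{x\in\mathcal C}a_x$. Suppose that solutions with $\|u\|^2\le\Lambda$ exist along a sequence $s\to0$. A weak limit is a nonnegative weak solution for $f$. By regularity and the maximum principle, it is zero. This contradicts Lemma 2 with $\tau_j=0$. ∎

For the rest of this section and the next, $f$ is admissible. Let $\mathcal J$ consist of all subsets of $\mathcal C$ if $n\ge5$, and of those with at most one element if $n=3$. The *levels* are the distinct numbers $a_J=\sum_{x\in J}a_x$, $J\in\mathcal J$. They include $a_\emptyset=0$.

**Lemma 6.** *If $a<b\le\Lambda$ and $[a,b)$ contains no level, then $H_*(X_b,X_a)=0$.*

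*Proof.* Let $Z$ be a relative cycle. By compactness, it is a relative cycle of $(X_{b'},X_{a'})$ for some $a'<a<b'<b$ such that $[a',b']$ contains no level.

For small $\tau>0$, the subcritical functional
$$I_\tau(u)=\frac n2\|u\|^2-\kappa\int fu_+^{p-\tau}$$
satisfies the Palais–Smale condition. Its critical points solve $Lu=(1-\tau/p)fu_+^{q-\tau}$ and have $I_\tau(u)=(1+O(\tau))\|u\|^2$. By admissibility and Lemma 2, it has no critical value in $[a',b']$ when $\tau$ is small. Since $I_\tau\to I$ uniformly on compact sets, the deformation lemma shows that $Z$ bounds in $(\{I_\tau<b'\},\{I_\tau<a'\})$.

Let $h_\tau(s)=s$ for $s\le1$, and $h_\tau(s)=s^{1-\tau/p}$ for $s\ge1$. Composition with $h_\tau$ is continuous on $\mathcal H$, does not increase the norm, and tends to the identity uniformly on compact sets. Moreover $|h_\tau(s)_+^p-s_+^{p-\tau}|\le C\tau$. Hence
$$I(h_\tau(u))\le I_\tau(u)+C\tau.$$
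For small $\tau$, the cycle $h_\tau(Z)$ therefore bounds in $(X_b,X_a)$. A linear homotopy shows that it is homologous to $Z$. ∎

We now compute the homology at a level. For positive $f$, compare [MM2, Ma1].

Let $\emptyset\neq J\in\mathcal J$ and $t_x=f(x)^{-\kappa/2}$. For small $r_0>0$ put
$$P_J=\{w=(s_x,\eta_x)_{x\in J}:\ |s_x|\le r_0,\ \eta_x\in E_x,\ |\eta_x|\le r_0\},$$
$$\sigma_J(w)=\sum_{x\in J}(t_x+s_x)\,\delta_{\exp_x\eta_x,\lambda}.$$
The convex body $P_J$ has dimension $d_J=\sum_{x\in J}(k(x)+1)$. As $\lambda\to\infty$, $I\circ\sigma_J$ converges uniformly to
$$\Phi(w)=\sum_{x\in J}\Big[\frac n2(t_x+s_x)^2-\kappa f(\exp_x\eta_x)(t_x+s_x)^p\Big].$$
For small $r_0$, the Hessian of $\Phi$ is negative definite on $P_J$, and $\max\Phi=\Phi(0)=a_J$.

**Lemma 7.** *For small $\epsilon>0$, the space $H_*(X_{a_J+\epsilon},X_{a_J})$ is one-dimensional. It is generated in degree $d_J$ by $\sigma_J$, for large $\lambda$.*

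*Proof.* Write $c=a_J$ and $P=P_J$. For small $\mu$, let $V_\mu$ be the open set of functions
$$u=\sum_{x\in J}\alpha_x\delta_{\exp_x\eta_x,\lambda_x}+v,\qquad\eta_x\in T_xS^n,$$
represented as in (F2), for which
$$\rho(u)^2:=\sum_{x\in J}\big(|\alpha_x-t_x|^2+|\eta_x|^2+\lambda_x^{-2}\big)+\|v\|^2<\mu^2.$$
This set is contractible: first shrink $v$ to $0$, and then use convexity in $(\alpha_x,\eta_x,1/\lambda_x)$. Let $\pi_x$ be the orthogonal projection onto $E_x$, and define
$$\zeta(u)=(\alpha_x-t_x,\pi_x\eta_x)_{x\in J}\in\mathbb R^{d_J}.$$

*Step 1: the class is nonzero.* We claim that, for some $\mu_0,c_0>0$,
$$I(u)\ge c+c_0\rho(u)^2\qquad\text{if }u\in V_{\mu_0}\text{ and }\zeta(u)=0.\tag{9}$$
As $\xi\to x$ and $\lambda\to\infty$,
$$\int f\delta_{\xi,\lambda}^p=f(\xi)+(c_1\Delta f(x)+o(1))\lambda^{-2},\qquad c_1>0.$$
Since $\pi_x\eta_x=0$ and $\Delta f(x)<0$, the bubble at $x$ has energy at least $a_x+c_2(|\eta_x|^2+\lambda_x^{-2})$ for some $c_2>0$.

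The interactions are $O(\rho^{n-2})=o(\rho^2)$ for $n\ge5$, and are absent for $n=3$. By (4) with $\tau=0$, the term linear in $v$ is $O(\rho^2\|v\|)$. By (F2), the quadratic term is coercive, and the Taylor remainder is $o(\|v\|^2)$. This proves (9).

Take $r_0\ll\mu_0$. For small $\epsilon$, (9) shows that
$$\Sigma=\{u\in V_{\mu_0}\cap X_{c+\epsilon}:\zeta(u)=0\}$$
is closed in $X_{c+\epsilon}$ and disjoint from $X_c$. Excision and $\zeta$ give a homomorphism
$$H_*(X_{c+\epsilon},X_c)\to H_*(X_{c+\epsilon},X_{c+\epsilon}\setminus\Sigma)\to H_*(\mathbb R^{d_J},\mathbb R^{d_J}\setminus\{0\}).$$
Since $\zeta\circ\sigma_J$ is the identity, $[\sigma_J]\ne0$.

*Step 2: for small $\mu$, the image of $H_*(V_\mu,V_\mu\cap X_c)$ has dimension at most one.* Choose diffeomorphisms $\phi_w$ depending smoothly on $w\in P$, with $\phi_0=\mathrm{id}$. We require that, near each $x\in J$, the map $\phi_w$ be a rotation taking $x$ to $\exp_x\eta_x$. Set
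$$G_wu=\Big(1+\sum_{x\in J}\frac{s_x}{t_x}\chi_x\Big)\,(u\circ\phi_w^{-1}).$$
As $\mu\to0$, uniformly for $(u,w)\in V_\mu\times P$, we have
$$G_wu\in V_{\mu_0},\qquad\zeta(G_wu)=w+o(1),\qquad I(G_wu)=\Phi(w)+o(1).$$
A change of variables shows that the functions $w\mapsto I(G_wu)$ are uniformly bounded in $C^3(P)$. So they converge to $\Phi$ in $C^2$. For small $\mu$, each is strictly concave and has a unique maximum point $w(u)$, which is interior and continuous in $u$.

By Brouwer's theorem, $\zeta(G_wu)=0$ for some $w\in P$. By (9), the maximum value is therefore at least $c$.

The set $\mathcal N=\{(u,w)\in V_\mu\times P:I(G_wu)<c\}$ contains $V_\mu\times\partial P$. It deformation retracts onto this subset, by moving $w$ along the ray from $w(u)$. Thus $H_*(V_\mu\times P,\mathcal N)$ is one-dimensional.

The inclusion $(V_\mu,V_\mu\cap X_c)\to(X_{c+\epsilon},X_c)$ factors through this pair, by the maps $u\mapsto(u,0)$ and $(u,w)\mapsto G_wu$. This proves Step 2.

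*Step 3: every class comes from $V_\mu$.* Let $T_1$ be the time-one map of the flow $\dot u=-\nabla I/(1+\|\nabla I\|)$.

Let $\varphi_s$ be the gradient flow of $f$ on $S^n$, and put $h_u(s)=I(u\circ\varphi_{-s})$. By a change of variables, $|h_u'|$ and $|h_u''|$ are at most $K(u)=C(1+\|u\|^p)$ on $[0,1]$. Define
$$s(u)=\frac{(-h_u'(0))_+}{K(u)},\qquad T_2u=u\circ\varphi_{-s(u)}.$$
Both $T_1$ and $T_2$ are homotopic to the identity through maps that do not increase $I$. Moreover $I(T_2u)\le I(u)-K(u)s(u)^2/2$.

We claim that $T_2T_1(X_{c+\epsilon'})\subset X_c\cup V_\mu$ for small $\epsilon'$. Otherwise there are $u_j$ with $I(u_j)\to c$ and $T_2T_1u_j\notin X_c\cup V_\mu$. Both energy drops then tend to zero.

It follows that $v_j=T_1u_j$ is a Palais–Smale sequence with $\|v_j\|^2\to c$, and that $s(v_j)\to0$. Its weak limit is zero by admissibility. Lemma 1 gives
$$v_j=\sum_if(y_i)^{-\kappa/2}\delta_i+o(1),\qquad\sum_if(y_i)^{-\kappa}=c.$$
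Direct differentiation gives
$$h_u'(0)=\frac2{n-2}\int\big(\Delta f\,|\nabla u|^2-2\nabla^2f(\nabla u,\nabla u)\big)+\frac n2\int u^2\Delta f-\kappa\int(|\nabla f|^2+f\Delta f)u_+^p .$$
Each bubble is radial, so the terms containing $\Delta f(y_i)$ cancel in the limit. Hence
$$h'_{v_j}(0)\to-\kappa\sum_if(y_i)^{-n/2}|\nabla f(y_i)|^2 .$$
Since $s(v_j)\to0$, every $y_i$ lies in $\mathcal K$. By rational independence, the $y_i$ list the points of $J$ without repetition.

Finally, $\delta_{\xi,\lambda}\circ\varphi_{-s}-\delta_{\varphi_s(\xi),\lambda}\to0$ in $\mathcal H$ as $s\to0$ and $\lambda\to\infty$. So $T_2v_j\in V_\mu$ for large $j$, a contradiction. This proves the claim.

By excision, the map $H_*(X_{c+\epsilon'},X_c)\to H_*(X_{c+\epsilon},X_c)$ now factors through $H_*(V_\mu,V_\mu\cap X_c)$. This map is an isomorphism by Lemma 6. Together with Steps 1 and 2, this proves the lemma. ∎

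Whenever $a_J$ is the only level in $[a,b)$ and $b\le\Lambda$, write $e_J$ for the generator of $H_*(X_b,X_a)$. We use the same name for its images under inclusions, and write $e_x$ for $e_{\{x\}}$. By Lemma 3, level $0$ also contributes exactly one generator, $e_\emptyset$, in degree $0$.

## 5. One-bubble classes survive

Let $n\ge5$, and let $J,K\subset\mathcal C$ be disjoint and nonempty. For $0<\epsilon\ll\nu\ll1$, the chain product induces a pairing
$$H_*(X_{a_J+\epsilon},X_{a_J-\nu})\otimes H_*(X_{a_K+\epsilon},X_{a_K-\nu})\to H_*(X_{a_{J\cup K}+2\epsilon},X_{a_{J\cup K}-\nu+\epsilon}).$$

As $\lambda\to\infty$, we have $\sigma_J(w)\oplus\sigma_K(w')-\sigma_{J\cup K}(w,w')\to0$ in $\mathcal H$, uniformly in $w,w'$. This follows from the gradient formula for $\oplus$. On the ball of radius $T/\lambda$ about each centre, one bubble dominates all the others. Outside these balls, all the $H^1$ norms are small when $T$ is large. Therefore
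$$e_Je_K=e_{J\cup K}.\tag{10}$$

**Proposition 8.** *Let $n\ge5$ and let $f$ be admissible. For every $x\in\mathcal C$, the class $e_x$ is nonzero in $H_*(X_{a_x+a_*},X_{a_x})$.*

*Proof.* Let $b_x$ be the infimum of the numbers $b\le a_x$ such that $e_x$ comes from $H_*(X_{a_x+\epsilon},X_b)$. Chains have compact support, so the infimum is not attained, and $b_x<a_x$. By Lemma 6, $b_x$ is independent of small $\epsilon$, and it is either $-\infty$ or a level. Put
$$r=\min\Big(a_*,\ \min_{x\in\mathcal C}(a_x-b_x)\Big)>0.$$
For arbitrarily small $\epsilon$, we can choose representatives $Z_x$ of $e_x$ with
$$|Z_x|<a_x+\epsilon,\qquad|\partial Z_x|<a_x-r+\epsilon.$$
For nonempty $K\subset\mathcal C$, the chain $Z_K=\prod_{x\in K}Z_x$ represents $e_K$ by (10). The Leibniz rule gives $|\partial Z_K|<a_K-r+\epsilon\,\#\mathcal C$. We deduce:

$(*)$ *If $a_J<b\le\Lambda$ and no level lies in $[a_J+r,b)$, then $e_J\neq0$ in $H_*(X_b,X_{a_J})$.*

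Indeed, each level $a_K\in(a_J,b)$ satisfies $a_K-r<a_J$. For small $\epsilon$, $Z_K$ is therefore a cycle relative to $X_{a_J}$. So the connecting homomorphism from level $a_K$ to $H_*(X_{a_K},X_{a_J})$ vanishes. Crossing each such level is thus injective on homology relative to $X_{a_J}$, which proves $(*)$.

If $r=a_*$, then $(*)$ proves the proposition. Suppose instead that $r=a_x-b_x<a_*$ for some $x$, and write $b_x=a_K$. Then $K\ne\emptyset$, because $a_x\ge a_*$. Also $x\notin K$, because $a_K<a_x$.

The cycle $\partial Z_x$ lies in $X_{a_K+\epsilon}$ and represents $e_K$. Otherwise we could add to $Z_x$ a chain in $X_{a_K+\epsilon}$ so that its boundary lies in $X_{a_K}$, contrary to the definition of $b_x$. In particular $\deg Z_x=d_K+1\ge2$.

Put $J=K\cup\{x\}$. By (10), $Z_x\,\partial Z_x$ represents $e_J$. By Lemma 4, it bounds in $X_{2a_x+2\epsilon}$.

On the other hand, $a_J+r=2a_x$, and $2a_x$ is not a level, by rational independence. For small $\epsilon$, statement $(*)$ therefore applies with $b=2a_x+2\epsilon$. This is a contradiction. ∎

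## 6. Proofs of the existence results

**Lemma 9.** *If $g$ is monotone and $0<t<\max g$, then $Y_t^g$ is acyclic.*

*Proof.* First let $g=1$; this case follows [MM3]. For $2<r<p$, the functional $\int u_+^r$ on the unit sphere of $\mathcal H$ satisfies the Palais–Smale condition at positive levels. Positive solutions of $Lu=u^{r-1}$ are constant [BV, Theorem 6.1]. So the only critical point with positive value is the maximum point $u=1$.

By the second deformation lemma, $\{\|u\|=1,\ \|u_+\|_r\ge s\}$ is contractible for $0<s<1$. As $r\uparrow p$, we have $\|u_+\|_r\uparrow\|u_+\|_p$. Hence every compact subset of $Y_t^1\cap\{\|u\|=1\}$ lies in such a set with $s^p>t$. That set is contained in $Y_t^1$, so $Y_t^1$ is acyclic.

For general $g$, let $\phi_s$ be the conformal flow along the meridians, in the direction in which $g$ increases. Its isometric action $u\mapsto u_s$ on $\mathcal H$ satisfies
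$$Q_g(u_s)=Q_{g\circ\phi_s}(u)\uparrow Q_{\max g}(u)\qquad(s\to\infty).$$
The convergence is uniform on compact sets, by Dini's theorem.

A cycle in $Y_t^g$ bounds a chain in $Y_t^{\max g}$. The flow carries this chain into $Y_t^g$, and keeps the cycle in $Y_t^g$ throughout. ∎

**Proof of Theorem A.** Suppose there is no solution. By Lemma 5 we may assume that $f$ is admissible, with $x_0$ still the global maximum point. The hypotheses survive after adding a small constant to $g$ and increasing $\beta$ slightly.

With $t=f(x)$, the strict inequality in the theorem reads
$$\alpha-\beta/t>\big(1+(t/M)^\kappa\big)^{-1/\kappa}.$$
It remains true when $t$ increases. So we may take $x$ to maximize $f$ on $\mathcal C\setminus\{x_0\}$.

The only levels below $a_x$ are then $0$ and $a_*$, with generators in degrees $0$ and $1$. By Lemma 3, $\tilde H_0(X_{a_x})=0$, since $Y^f_{f(x)}\ne\emptyset$. So these two generators cancel, and $X_{a_x}$ is acyclic.

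Proposition 8 now shows that $\tilde H_*(X_{a_x+\epsilon})\to\tilde H_*(X_{a_x+a_*})$ is nonzero. Since $a_x+a_*=\theta(x)^{-\kappa}$, Lemma 3 shows that
$$\tilde H_*(Y_t^f)\to\tilde H_*(Y^f_{\theta(x)})$$
is nonzero for $t$ slightly below $f(x)$.

However, the Sobolev inequality gives $\alpha Q_g-\beta\le Q_f\le Q_g$. For such $t$, therefore,
$$Y_t^f\subset Y_t^g\subset Y^f_{\alpha t-\beta}\subset Y^f_{\theta(x)}.$$
The map factors through an acyclic set, by Lemma 9. This is a contradiction. ∎

**Proof of Corollary B.** Take $g=M$, $\alpha=\min f/M$, $\beta=0$ and any $x\in\mathcal C\setminus\{x_0\}$. Put $\Pi=(M/\min f)^\kappa$. The hypothesis of Theorem A becomes
$$\Pi<1+(f(x)/M)^\kappa.$$
Since $\Delta f(x)<0$, we have $f(x)>\min f$, so the right side exceeds $1+1/\Pi$. Finally, $\Pi\le\frac{1+\sqrt5}2$ is equivalent to $\Pi\le1+1/\Pi$. ∎

**Proof of Theorem C.** The hypothesis provides chains $Z$ in $\Omega_{\theta(x)}$ and $Z'$ in $\Omega_{f(x)}$ with $\partial Z=D_x+Z'$. By compactness, this persists under the small perturbations of Lemma 5. It therefore suffices to show that *no admissible function satisfies the hypothesis*.

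Suppose one does. Consider the map
$$\Psi(t,z)=t\,\delta_{\frac{\lambda-1}{\lambda+1}z},\qquad 0\le t\le T,$$
with $T$ and $\lambda$ large. Recall that $\sup_tI(t\delta_z)=\Gamma(z)^{-\kappa}$ when $\Gamma(z)>0$.

Thus $\Psi$ maps $[0,T]\times Z$ into $X_{a_x+a_*}$. It maps $[0,T]\times Z'$ and $\{0,T\}\times Z$ into $X_{a_x}$. Its restriction to $[0,T]\times D_x$ is $\sigma_{\{x\}}$ together with a chain in $X_{a_x}$.

Hence $e_x=0$ in $H_*(X_{a_x+a_*},X_{a_x})$, contrary to Proposition 8. ∎

**Proof of Corollary D.** Suppose there is no solution.

(a) The probability density $\delta_{\xi,\lambda}^p$ is a nonincreasing function of the distance from $\xi$. So, on the radius ending at $\xi$, $\Gamma$ is a convex combination of means of $f$ over balls centred at $\xi$. The two radii ending at $x$ and $x_0$ therefore lie in $\Omega_{\theta(x)}$.

This remains true for a small admissible perturbation, which we choose with $f(x)<f(x_0)$. The radii then join $D_x=\{x\}$ to $\Omega_{f(x)}$ within $\Omega_{\theta(x)}$. This contradicts the statement just proved.

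(b) Choose an admissible perturbation that lowers the maximum and raises the minimum. Then $\theta(x)<\min f$, so $\Omega_{\theta(x)}$ is the whole closed ball for every $x\in\mathcal C$.

Let $x\in\mathcal C$ be different from the global maximum point. Since $[D_x]\neq0$ in $H_*(\Omega_{\theta(x)},\Omega_{f(x)})$, we have $k(x)\ge1$, and $\partial D_x$ is nonzero in $\tilde H_{k(x)-1}(\Omega_{f(x)})$. It is therefore also nonzero in $\tilde H_{k(x)-1}(\{f>f(x)\})$.

Follow the sets $\{f>t\}\subset S^n$ as $t$ decreases, starting from a disc about the maximum point. Each such $x$ lowers the reduced Betti number in degree $k(x)-1$ by one, and raises none. So the reduced Betti number in degree $k-1$ can rise only at the points counted by $m_{k-1}^+$, by at most one at each. Hence $m_0=1$ and $m_k\le m_{k-1}^+$ for all $k\ge1$, contrary to the hypothesis. ∎

**Proof of Theorem E(a).** Suppose there is no solution, and pass to an admissible perturbation. By Lemma 6, the inclusions among the sets $X_c$ with $\max_{x\in\mathcal C}a_x<c\le\Lambda$ are homology isomorphisms. This interval is longer than $a_*$, so these sets are acyclic by Lemma 3.

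The set $X_0$ is also acyclic. Lemma 7 and the Morse relations for $(X_\Lambda,X_0)$ give
$$1+\sum_km_kt^{k+1}=(1+t)\Big(1+t\sum_k\ell_kt^k\Big)$$
with integers $\ell_k\ge0$. These integers solve (2), a contradiction. ∎

## 7. The counterexample

We prove Theorem E(b). Using two separated caps follows the radial nonexistence examples of Bianchi [Bi2]. For $n\ge5$, the weighted Hölder estimate below also appears in the work of Li, Wu and Zhou on flat tori [LWZ].

Identify $S^n$ minus its poles conformally with the cylinder $\mathbb R\times S^{n-1}$, with coordinates $(t,\vartheta)$. Fix a smooth function $F:\mathbb R\to(-\frac12,1)$ such that
$$F'<0,\qquad F(s)=1-e^{2s}\ \text{ for }s\le0,\qquad F(1)\le-\tfrac14.$$

For large $T$, let $f_0(t)=F(T-|t|)$ for $|t|\ge1$. Extend $f_0$ to a smooth even function with $f_0>-1$, $f_0''(0)>0$ and $f_0'>0$ on $(0,\infty)$. Put
$$f=f_0(t)+\epsilon\chi(t)\vartheta_1,$$
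where $\chi$ is supported in $(-1,1)$ and equals $1$ near $0$. Choose $\epsilon>0$ small enough that the following hold:

- $tf_t>0$ for $t\ne0$, $\max|f|=\max f=1$, and $f\le-\frac14$ for $|t|\le T-1$.
- The two poles are nondegenerate maxima.
- The only other critical points are $(0,\pm e_1)$. They are nondegenerate, with $f<0$ and $\Delta f>0$.

Thus $m_0=2$ and all other $m_k$ vanish. Both the index condition and the Morse condition hold.

Suppose (1) has a solution. After multiplication by a constant, it becomes a positive solution of
$$-v_{tt}-\Delta_\vartheta v+\kappa^2v=fv^q$$
that decays, together with its gradient, like $e^{-\kappa|t|}$. All constants below are independent of $T$ and $v$.

The Pohozaev quantity
$$\mathcal P(t)=\int_{S^{n-1}}\Big[\frac12\big(v_t^2-|\nabla_\vartheta v|^2-\kappa^2v^2\big)+\frac1pfv^p\Big]$$
vanishes at $\pm\infty$ and satisfies $\mathcal P'=\frac1p\int_{S^{n-1}}f_tv^p$. Hence
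$$A:=-\mathcal P(0)=\frac1p\int_{t<0}|f_t|v^p=\frac1p\int_{t>0}|f_t|v^p>0 .$$
Write $s=T-|t|$, so that $\{f>0\}=\{s<0\}$, and put
$$b=\sup_{|t|\le1}v,\qquad\mu=\int_{s<0}e^{\kappa s}fv^q.$$

*Upper bounds for $A$.* On $|t|\le T-1$ we have $v_{tt}+\Delta_\vartheta v\ge\kappa^2v+\frac14v^q$. The Keller–Osserman interior estimate gives $v\le C$ on $|t|\le T-2$. Comparison with a multiple of $\cosh\kappa t$ then gives $b\le Ce^{-\kappa T}$.

The Green function of $-\partial_t^2-\Delta_\vartheta+\kappa^2$ is positive, and is at most $Ce^{-\kappa|t-t'|}$ for $|t-t'|\ge1$. Discarding the negative part of $f$ in the Green representation gives $b\le Ce^{-\kappa T}\mu$.

Since $|f|\le1$ and $b\le C$, interior gradient estimates give $A=|\mathcal P(0)|\le Cb^2$. Therefore
$$A\le Ce^{-2\kappa T}\min(1,\mu^2).\tag{11}$$

*An upper bound for $\mu$.* Let $\phi(s)$ be a translate of a fixed cutoff function, supported in $\{s\le-1\}$, where $f\ge1-e^{-2}$. Choose an integer $m$ with $(m-2)q\ge m$. Testing the equation with $\phi^m$ gives
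$$\int v^q\phi^m\le C\int v\phi^{m-2}\le C\Big(\int v^q\phi^m\Big)^{1/q}.$$
So $\int v^q\le C$ on every slab of unit length in $\{s\le-2\}$.

On $\{s<0\}$ we have $|f_t|=2e^{2s}$, and hence $\int_{s<0}e^{2s}v^p\le CA$. For $\ell\ge2$, split the integral defining $\mu$ at $s=-\ell$ and apply Hölder's inequality:
$$\mu\le Ce^{-\kappa\ell}+CA^{q/p}\Big(\int_{-\ell}^0e^{(n-2q)s}\,ds\Big)^{1/p}.$$
By (11), $A$ is small when $T$ is large.

If $n\ge5$, then $n>2q$. Letting $\ell\to\infty$ gives $\mu\le CA^{q/p}\le CA^{1/2}$.

If $n=4$, the bound reads $\mu\le Ce^{-\ell}+CA^{3/4}e^{\ell/2}$. Choosing $e^{-\ell}=A^{1/2}$ again gives $\mu\le CA^{1/2}$.

Now (11) yields $0<A\le Ce^{-2\kappa T}A$, which is impossible for large $T$. So (1) has no solution.

Finally, fix such an $f$ and compose it with conformal dilations $\phi_j$ that converge almost everywhere to a pole. Composition preserves nonsolvability, the critical values, the Morse indices, and the signs of the Laplacian at critical points. We have $\max|f\circ\phi_j|=1$, while $\int f\circ\phi_j\to1$. For large $j$, the function $f\circ\phi_j$ has all the required properties. ∎
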